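# All symmetries of the open XXZ transfer matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou found a non-local charge commuting with the open XXZ transfer matrix for each of three special left boundaries. We solve the converse problem for the homogeneous spin-½ chain, for every length, all boundary fields and every anisotropy $\Delta\neq\pm1$, including roots of unity. Every operator commuting with the transfer matrix is a polynomial in its coefficients if and only if the parameters avoid an explicit set of codimension three. The same condition is equivalent to one-dimensionality of all joint eigenspaces. Doikou's chains always satisfy it.

## 1. Introduction

### 1.1 The model

Let $V=(\mathbb C^2)^{\otimes N}$, $q=e^\eta$ and $\rho=\sinh\eta\ne0$. The boundaries are given by two arbitrary traceless complex matrices
$$B=\begin{pmatrix}b_0&b_+\\ b_-&-b_0\end{pmatrix},\qquad C=\begin{pmatrix}c_0&c_+\\ c_-&-c_0\end{pmatrix}.$$
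With $\alpha=\sinh(\lambda+\eta)$ and $\beta=\sinh\lambda$, put
$$R=\begin{pmatrix}\alpha&0&0&0\\0&\beta&\rho&0\\0&\rho&\beta&0\\0&0&0&\alpha\end{pmatrix},\qquad 
K(\lambda;B)=\cosh\lambda+\sinh\lambda\begin{pmatrix}b_0&b_+\cosh\lambda\\ b_-\cosh\lambda&-b_0\end{pmatrix}.$$
Sklyanin's transfer matrices [1]
$$t(\lambda)=\operatorname{tr}_0\big[K_0(\lambda+\eta;C)\,R_{0N}\cdots R_{01}\,K_0(\lambda;B)\,R_{01}\cdots R_{0N}\big]$$
commute with each other and with the Hamiltonian
$$H=\sum_{j=1}^{N-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cosh\eta\,\sigma^z_j\sigma^z_{j+1}\big)+\rho\,(B_1+C_N).$$

Let $\mathcal B\subset\operatorname{End}V$ be the unital algebra generated by all $t(\lambda)$. Its commutant $\mathcal B'$ is the algebra of all symmetries of the transfer matrix.

### 1.2 Previous results

**Existence of symmetries.** For non-diagonal $B$, Doikou [2] showed that the non-local charges $Q_1$, $Q_2$ and $Q_1+Q_2$ commute with $t$ when $C=\sigma^z$, $-\sigma^z$ and $0$, respectively. She also showed that $Q_1$ centralizes the blob algebra. Baseilhac and Koizumi [3] expanded $t$, for general boundaries, in commuting charges of the $q$-Onsager algebra. Baseilhac, Gainutdinov and Lemarthe [4] generalized Doikou's symmetries to higher-spin transfer matrices and Hamiltonians, for $q$ not a root of unity. These results construct symmetries but do not bound $\mathcal B'$ from above.

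**Non-degeneracy.** Separation of variables gives one-dimensional eigenspaces for chains with generic inhomogeneities; see Kitanine–Maillet–Niccoli [5], Maillet–Niccoli [6] and the references there. This hypothesis excludes the homogeneous chain, and non-degeneracy does not pass to limits. In October 2026, Bargheer, Batmunkh and Ryan [7, §2.2] noted that non-degeneracy for the homogeneous chain was unproved even for generic boundaries. They checked it for $N\le4$ and assumed it in general. For the periodic XXX chain, the analogous problem was solved by Mukhin, Tarasov and Varchenko [8].

**Degeneracy.** Wu, Chen, Cao and Zhang [9] used the Bethe ansatz to find coinciding levels on special families of boundaries, with counting formulas conjectured from numerics.

### 1.3 Results

A *frame* of $B$ is a vector $p\in\mathbb C^6$ with
$$p_1+p_2=2b_0+2,\quad p_3+p_4=2b_0-2,\quad p_5=b_+,\quad p_6=-b_-,\quad p_1p_2=p_3p_4=p_5p_6 .$$
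A frame always exists. It is unique up to the swaps $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$. Put
$$J=\{N-1,\,N-3,\,\dots,\,1-N\}.$$

**Definition.** Let $k,l,n$ be integers such that all four numbers $n\pm k$, $n\pm l$ lie in $J$. The triple $(q,B,C)$ is *resonant of type* $(k,l,n)$ if, for some frame $p$ of $B$ and some $\kappa\ne0$,
$$\kappa\,\big(q^kp_1,\ q^{-k}p_2,\ q^lp_3,\ q^{-l}p_4,\ q^np_5,\ q^{-n}p_6\big)\quad\text{is a frame of }-C. \tag{1}$$
It is *resonant* if it is resonant of some type. For example, type $(0,0,0)$ occurs for odd $N$ and means $C=-B$.

**Theorem.** *For all $N\ge1$, all $q$ with $q^2\neq1$, and all $B,C$, the following are equivalent.*

- (a) *$(q,B,C)$ is not resonant.*
- (b) *$\mathcal B'=\mathcal B$.*
- (c) *$\dim\mathcal B=2^N$.*
- (d) *Every joint eigenspace of the $t(\lambda)$ is one-dimensional.*
- (e) *$\mathcal B$ has a cyclic vector in $V$.*

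*When these hold, the products $\prod_{r\in I}T_r$ with $I\subset\{1,\dots,N\}$ form a basis of $\mathcal B'$. Here the $T_r$ are the Taylor coefficients of the renormalized transfer matrix (5).*

*If $(q,B,C)$ is resonant of type $(k,l,n)$, then $\dim\mathcal B<2^N\le\dim\mathcal B'$. Moreover, the characteristic polynomial of each $t(\lambda)$ is divisible by the square of a polynomial of degree*
$$\sum_{i=0}^{M}\binom Ni,\qquad M=\tfrac12\big(N-1-|n|-\max(|k|,|l|)\big). \tag{2}$$

**Corollary.** *Let $q^2\ne1$.*

1. *If $C$ is diagonal and $B$ is not, then (b)–(e) hold with no exceptional parameter values. This determines the full symmetry algebra in Doikou's three cases.*
2. *In the XXZ representation of the blob algebra used in [2], the centralizer equals the centre of the image, for all parameter values.*
3. *If $b_-c_+\ne q^{2n}b_+c_-$ for all integers $|n|\le N-1$, then (b)–(e) hold.*
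4. *If $B$ and $C$ are both diagonal, then (b)–(e) fail exactly when $(b_0-1)(c_0-1)=q^{2j}(b_0+1)(c_0+1)$ for some integer $|j|\le N-1$.*
5. *If $\cosh\eta$ is real and $\rho B,\rho C$ are Hermitian, then $t$ has $2^N$ distinct eigenvalue functions exactly when $(q,B,C)$ is not resonant. It also has $2^N$ distinct eigenvalue functions for generic complex parameters, as assumed in [7].*

Unlike the existence results of [2, 4], the theorem is specific to spin ½. It concerns the whole family $t(\lambda)$; the single operator $H$ can have further level crossings.

The proof has three parts. A triangularity argument gives an explicit cyclic vector for most parameters (§3). A theorem of Grothendieck shows that every component of the exceptional set has codimension at most three (§4), which leaves only the resonances as candidates (§5). Finally, three invariant subspaces show that every resonance is exceptional (§6).

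## 2. Structure of the transfer matrix

Let $\mathcal P$ be the smooth irreducible affine variety of triples $(q,B,C)$ with $q\ne0,\pm1$. It has dimension 7. Let $\mathcal O$ be its coordinate ring.

### 2.1 Standard identities

We use the following operator identities from Cao, Yang, Shi and Wang [10, §§3.2, 4.1], rewritten in our normalization. They extend from generic parameters to all of $\mathcal P$ by continuity.

**(F1)** The operator $t(\lambda)$ is a polynomial of degree at most $N+2$ in $\cosh(2\lambda+\eta)$. Its coefficient of degree $N+2$ and its values at $\lambda=0$ and $\lambda=i\pi/2$ are scalars.

**(F2)** Introduce inhomogeneities by evaluating the left and right copies of $R_{0j}$ at $\lambda-\theta_j$ and $\lambda+\theta_j$. Then
$$t(\lambda)t(-\lambda)=\frac{\sinh(2\eta+2\lambda)\sinh(2\eta-2\lambda)}{\sinh(\eta+2\lambda)\sinh(\eta-2\lambda)}\det K(\lambda;B)\det K(\lambda;C)\prod_{j}\prod_{\pm,\pm}\sinh(\eta\pm\lambda\pm\theta_j)$$
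holds at $\lambda=0,\theta_1,\dots,\theta_N$.

The difference of the two sides in (F2) is even in $\lambda$ and holomorphic near $\lambda=\theta_j=0$. For small generic $\theta_j$ it has a double zero at $0$ and zeros at $\pm\theta_j$. Letting all $\theta_j\to0$ gives, for the homogeneous chain,
$$t(\lambda)t(-\lambda)\ \text{ is scalar modulo }\lambda^{2N+2}. \tag{3}$$

### 2.2 A Temperley–Lieb formula

Put
$$D=e^{\eta\sigma^z/2},\qquad A=B+\sigma^z,\qquad \tilde A=C-\sigma^z,\qquad 
U=\begin{pmatrix}0&0&0&0\\0&-q&1&0\\0&1&-q^{-1}&0\\0&0&0&0\end{pmatrix}.$$
Let $U_j$ act on sites $j,j+1$. For any $v,w\in\mathbb C^2$ with $\det(v,w)=1$,
$$U(u\otimes u')=\det(Du,u')\,\big(w\otimes D^{-1}v-v\otimes D^{-1}w\big). \tag{4}$$

Define
$$\gamma=\cosh^2(\lambda+\eta)-c_0\alpha^2,\qquad \delta=\alpha\cosh(\lambda+\eta),$$
$$X_1=\cosh^2\lambda+b_0\beta^2+\beta\cosh\lambda\,A_1,\qquad X_{j+1}=(\alpha+\beta U_j)X_j(\alpha+\beta U_j),$$
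and $Y_j=\operatorname{tr}_j(D_j^2X_j)$. In particular, $Y_1$ is a scalar. Finally, define $T(\lambda)=1+\sum_{r\ge1}T_r\lambda^r$ by
$$2\rho^{2N-1}T=2\rho X_N+\alpha\beta\,(\tilde A_NX_N+X_N\tilde A_N)-\beta^2Y_N\tilde A_N+2\rho\gamma\sum_{j<N}\beta^{2(N-j)}X_j . \tag{5}$$
The first coefficient satisfies $\rho T_1=H+\text{const}$.

**Lemma 1.** *We have $Y_{j+1}=2\rho\delta X_j+\beta^2Y_j$ and*
$$t=2\rho^{2N-1}\delta\,T+\gamma\beta^{2N}Y_1. \tag{6}$$
*Hence $\mathcal B$ is generated by the $T_r$, and it lies in the algebra generated by $A_1,U_1,\dots,U_{N-1},\tilde A_N$.*

*Proof.* Let $G=e^{\lambda\sigma^z/2}$, and let $\check R$ be $R$ times the flip. Direct multiplication gives
$$GK(\lambda;B)G=X_1,\qquad G^{-1}K(\lambda+\eta;C)G^{-1}=D(\gamma+\delta\tilde A)D,$$
$$\check R=G_2^{-1}(\alpha+\beta U)G_1=G_1(\alpha+\beta U)G_2^{-1}.$$
Regard the auxiliary space as site $N+1$. The double-row monodromy is then
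$$\check R_N\cdots\check R_1K_1\check R_1\cdots\check R_N=G_{N+1}^{-1}X_{N+1}G_{N+1}^{-1}.$$
Therefore $t=\operatorname{tr}_{N+1}\big[(D(\gamma+\delta\tilde A)D)_{N+1}X_{N+1}\big]$.

For a $2\times2$ matrix $L$, write $L^\circ=L-\operatorname{tr}L$. The matrix of $U$ gives
$$\operatorname{tr}_{j+1}[(DLD)_{j+1}U_j]=L^\circ_j,\qquad U_jX_jU_j=-Y_jU_j.$$
It follows that
$$\operatorname{tr}_{j+1}[(DLD)_{j+1}X_{j+1}]=\alpha^2\operatorname{tr}(D^2L)X_j+\alpha\beta(L^\circ_jX_j+X_jL^\circ_j)-\beta^2Y_jL_j^\circ .$$
For $L=1$ this is the stated recursion, since $\alpha\cosh\eta-\beta=\rho\cosh(\lambda+\eta)$. Using it also for $L=\tilde A$, we get
$$t=\gamma Y_{N+1}+\delta\big[2\rho\alpha^2(c_0-1)X_N+\alpha\beta(\tilde A_NX_N+X_N\tilde A_N)-\beta^2Y_N\tilde A_N\big].$$
Iterate the recursion for $Y_{N+1}$ and use $\gamma+\alpha^2(c_0-1)=1$ to obtain (6). ∎

**Spin flip.** Conjugating $t$ by $(\sigma^x)^{\otimes N}$ replaces $B,C$ by $\sigma^xB\sigma^x,\sigma^xC\sigma^x$. So each construction of cyclic vectors or invariant subspaces below has a second version, in which
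$$(B+\sigma^z,\ C-\sigma^z,\ D)\quad\text{is replaced by}\quad(B-\sigma^z,\ C+\sigma^z,\ D^{-1}). \tag{7}$$

### 2.3 Generators and relations

**Lemma 2.** *There is an algebra $\mathcal A=\mathcal O[z_1,\dots,z_N]/(f_1,\dots,f_N)$ acting on $\mathcal V=\mathcal O\otimes V$ by $z_r\mapsto T_r$. Its fibre at each point of $\mathcal P$ maps onto $\mathcal B$. The $2^N$ square-free monomials in the $z_r$ span $\mathcal A$ over $\mathcal O$.*

*Proof.* By (F1), the traceless part of $t$ is divisible by
$$\cosh^2(2\lambda+\eta)-\cosh^2\eta=2\delta\sinh2\lambda .$$
This is immediate if $\cosh\eta\ne0$, and follows by continuity otherwise. The quotient has degree at most $N-1$ in $\cosh(2\lambda+\eta)=\cosh\eta+2\alpha\beta$.

By (6), the traceless part of $T$ is therefore a combination of the functions
$$\sinh2\lambda\,(\alpha\beta)^{r-1}=2\rho^{r-1}\lambda^r+\cdots\qquad(1\le r\le N),$$
with operator coefficients regular on $\mathcal P$. A triangular change of basis gives scalar series $\phi_0,\dots,\phi_N\in\mathcal O[[\lambda]]$ such that
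$$T=\phi_0+\sum_{r=1}^NT_r\phi_r,\qquad \phi_r\equiv\lambda^r\pmod{\lambda^{N+1}} .$$
In particular, $T_1,\dots,T_N$ generate $\mathcal B$.

By (3) and (6), $T(\lambda)T(-\lambda)$ agrees modulo $\lambda^{2N+1}$ with a scalar series $\chi\in\mathcal O[[\lambda]]$, namely its normalized trace. Again this is immediate when $\delta(0)\neq0$ and extends by continuity. Put $\mathsf T=\phi_0+\sum z_r\phi_r$, and let $f_j$ be the coefficient of $\lambda^{2j}$ in $\mathsf T(\lambda)\mathsf T(-\lambda)-\chi(\lambda)$. The $T_r$ satisfy the relations $f_1=\dots=f_N=0$.

Give $z_r$ weight $r$ and set $z_0=1$. Then
$$(-1)^jf_j=z_j^2+2\sum_{i=1}^{\min(j,N-j)}(-1)^iz_{j-i}z_{j+i}+(\text{terms of weight}<2j).$$
Use this relation to eliminate $z_j^2$ from a monomial. Each resulting monomial has either smaller weight, or the same weight and a larger sum of squared indices. That sum is bounded for each weight, so the process ends in square-free monomials. ∎

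## 3. An explicit cyclic vector

**Proposition 3.** *Let $v$ be an eigenvector of $A$ and put $v_h=D^hv$. Suppose that no $v_h$ with $h\in J$ is an eigenvector of $\tilde A$. Put $\Omega=v_0\otimes v_1\otimes\dots\otimes v_{N-1}$. Then the vectors $\prod_{r\in I}T_r\,\Omega$, $I\subset\{1,\dots,N\}$, form a basis of $V$.*

The excluded coincidences are Nepomechie's constraints [11]. The proof uses shock states like those of [12, 13]. Its last step is modelled on the nil-Coxeter description of Schur $Q$-functions [14].

*Proof.* **Step 1: a filtration.** Choose $w$ with $\det(v,w)=1$ and put $w_h=D^hw$. For a set $S\subset\{1,\dots,N\}$ of "particles", define
$$h_j(S)=j-1-2\,\#\{i\in S:i<j\},\qquad d(S)=\sum_{j\in S}(N+1-j).$$
Let $E_S\subset V$ be the tensor product whose $j$-th factor is $\mathbb C^2$ for $j\in S$ and $\mathbb Cv_{h_j(S)}$ for $j\notin S$. Let $\psi_S\in E_S$ have factors $w_{h_j(S)}$ for $j\in S$ and $v_{h_j(S)}$ otherwise. Thus $\psi_\emptyset=\Omega$. Put $F_d=\sum_{d(S)\le d}E_S$.

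We claim that
$$E_S\subset\mathbb C\psi_S+F_{d(S)-1}.$$
It suffices to consider a product vector in $E_S$ having the factor $v_{h_j(S)}$ at some $j\in S$. Let $j'$ be the first site to the right of $j$ that is not in $S$. Put $S'=(S\setminus\{j\})\cup\{j'\}$, or $S'=S\setminus\{j\}$ if there is no such site. Then $h_i(S')=h_i(S)$ for every $i\notin S'$. The vector therefore lies in $E_{S'}$, and $d(S')<d(S)$. This proves the claim.

Since $E_{\{1,\dots,N\}}=V$, the $2^N$ vectors $\psi_S$ form a basis of $V$ adapted to the filtration.

**Step 2: the generators.** The operator $A_1$ preserves every $E_S$.

By (4), $U_j$ kills $E_S$ if $j,j+1\notin S$. It preserves $E_S$ if $j,j+1\in S$. In the remaining case, let $S^+$ contain $j$ but not $j+1$, and let $S^-$ be obtained by moving that particle to $j+1$. Then $d(S^+)=d(S^-)+1$. Formula (4) gives
$$U(v_h\otimes w_{h+1})=w_h\otimes v_{h-1}-v_h\otimes w_{h-1},$$
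and this vector spans the image of $U$. Hence
$$U_j\psi_{S^-}\in\psi_{S^+}+E_{S^-},\qquad U_j\psi_{S^+}\in E_{S^+}+E_{S^-}.$$

The operator $\tilde A_N$ preserves $E_S$ if $N\in S$. If $N\notin S$, then
$$\tilde A_N\psi_S\in g_{N-1-2|S|}\,\psi_{S\cup\{N\}}+\mathbb C\psi_S,\qquad g_h=\det(v_h,\tilde Av_h).$$
By hypothesis, $g_h\neq0$ for $h\in J$. Rescale $\psi_S$ by $\prod_{i=0}^{|S|-1}(\rho g_{N-1-2i}/2)$.

Thus $U_1,\dots,U_{N-1}$ and $\rho\tilde A_N/2$ induce operators $u_1,\dots,u_{N-1}$ and $u_N$ of degree one on $\operatorname{gr}V$. For $j<N$, the operator $u_j$ moves a particle from $j+1$ to an empty site $j$. The operator $u_N$ creates a particle at an empty site $N$. Each acts with coefficient 1 when the move is possible, and by zero otherwise.

**Step 3: the leading part of $T$.** Call an operator series $\sum Z_r\lambda^r$ *filtered* if $Z_rF_d\subset F_{d+r}$ for all $r,d$. Its *symbol* is obtained by replacing $Z_r$ with the induced operator of degree $r$ on $\operatorname{gr}V$. Symbols are multiplicative, and $\lambda$ times a filtered series has symbol zero.

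The series $X_j$ and $\beta\tilde A_N$ are filtered. So are the $Y_j$, by Lemma 1. The last two terms of (5) therefore have symbol zero. With $\zeta=\lambda/\rho$, the symbol of $T$ is
$$\sum_r\tau_r\zeta^r=\bar X+\zeta(u_N\bar X+\bar Xu_N),$$
where
$$\bar X=(1+\zeta u_{N-1})\cdots(1+\zeta u_1)(1+\zeta u_1)\cdots(1+\zeta u_{N-1}).$$
Thus $\tau_r$ is a sum of words of length $r$ with positive coefficients. Each word contains $u_N$ at most once. For $r\le N$, the word $u_{N+1-r}\cdots u_{N-1}u_N$ occurs.

**Step 4: triangularity.** Identify $S$ with the strict partition whose parts are $N+1-j$, $j\in S$. For $\mu=(\mu_1>\dots>\mu_m)$ with $\mu_1\le N$, expand
$$\tau_{\mu_m}\cdots\tau_{\mu_1}\psi_\emptyset=\sum_{|\nu|=|\mu|}a_{\mu\nu}\psi_\nu,\qquad a_{\mu\nu}\ge0 .$$
The words just singled out add the parts $\mu_1,\mu_2,\dots$ in turn, so $a_{\mu\mu}>0$.

After the first $i$ factors have acted, there are at most $i$ parts, and their sum is $\mu_1+\dots+\mu_i$. Later moves can only increase these parts. Hence $a_{\mu\nu}\ne0$ implies
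$$\nu_1+\dots+\nu_i\ge\mu_1+\dots+\mu_i\quad\text{for all }i.$$
The matrix $(a_{\mu\nu})$ is therefore triangular in dominance order, with nonzero diagonal. Our vectors give a basis of $\operatorname{gr}V$, and hence of $V$. ∎

For fixed $q,B,v$, the hypothesis only removes finitely many hyperplanes of matrices $C$. So it holds on a dense subset of $\mathcal P$.

## 4. The exceptional set has codimension at most three

By Proposition 3, the coefficients of any $\mathcal O$-linear relation among the square-free monomials in $\mathcal A$ vanish on a dense set. With Lemma 2, this shows that **$\mathcal A$ is free of rank $2^N$ over $\mathcal O$**.

Each fibre $\mathcal A_\omega$, $\omega\in\mathcal P$, is thus a complete intersection of length $2^N$. In particular it is Gorenstein: each local factor has a one-dimensional socle, and $\operatorname{Ann}\operatorname{Ann}I=I$ for every ideal $I$ [15, Ch. 21].

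**Lemma 4.** *At every point of $\mathcal P$ we have $\dim\mathcal B\le2^N\le\dim\mathcal B'$. Each of (b), (c), (d), (e) is equivalent to $V\cong\mathcal A_\omega$ as a module.*

*Proof.* By dimension, (e) is equivalent to $V\cong\mathcal A_\omega$. This isomorphism implies (b) and (c). It implies (d) because the socles are one-dimensional.

Lemma 2 gives $\dim\mathcal B\le2^N$. The function $\dim\mathcal B'$ is upper semicontinuous and equals $2^N$ on a dense set, so it is always at least $2^N$. Hence (b) implies (c).

If (d) holds, Nakayama's lemma shows that $V^*$ is a cyclic $\mathcal B$-module. This gives (c).

Finally, (c) says that $\mathcal A_\omega$ acts faithfully. For each local factor, choose a vector in the corresponding summand of $V$ that is not killed by the socle. Every nonzero ideal of that factor contains the socle. The sum of the chosen vectors thus has zero annihilator, and is cyclic by dimension. ∎

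Let $Z\subset\mathcal P$ be the set where these conditions fail. We use the following result.

**Grothendieck's theorem** [16, Exp. XI, Thm. 3.13(ii)]. *If a Noetherian local ring is a complete intersection of dimension at least 4, then every invertible sheaf on its punctured spectrum is trivial.*

**Proposition 5.** *The set $Z$ is closed, and each of its irreducible components has dimension at least 4.*

*Proof.* The map $\pi:\operatorname{Spec}\mathcal A\to\mathcal P$ is finite and flat. Let $\Sigma\subset\operatorname{Spec}\mathcal A$ be the closed set where $\mathcal V$ is not locally free of rank one.

If $\Omega$ is cyclic at $\omega$, then $a\mapsto a\Omega$ is a map between free $\mathcal O$-modules of equal rank. It is invertible at $\omega$, and hence near $\omega$. Conversely, if $\Sigma$ misses $\pi^{-1}(\omega)$, then $V$ is an invertible module over the Artinian ring $\mathcal A_\omega$, and so is free. Thus $Z=\pi(\Sigma)$, which is closed.

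Let $\mathfrak q$ be the generic point of a component of $Z$ of codimension $c$. Choose $\mathfrak p\in\Sigma$ above it. The ring $\mathcal A_{\mathfrak p}$ has dimension $c$. It is the quotient of a regular local ring of dimension $c+N$ by $N$ elements, so it is a complete intersection.

Every prime strictly contained in $\mathfrak p$ lies over a prime strictly contained in $\mathfrak q$, and is therefore outside $\Sigma$. So $\mathcal V$ is invertible on the punctured spectrum $\mathcal U$ of $\mathcal A_{\mathfrak p}$.

Suppose $c\ge4$. By Grothendieck's theorem, $\mathcal V|_{\mathcal U}$ is trivial. Both $\mathcal A_{\mathfrak p}$ and $\mathcal V_{\mathfrak p}$ are flat over the regular local ring $\mathcal O_{\mathfrak q}$, so both have depth at least 2. They therefore equal their modules of sections over $\mathcal U$. This gives $\mathcal V_{\mathfrak p}\cong\mathcal A_{\mathfrak p}$, contradicting $\mathfrak p\in\Sigma$. ∎

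## 5. Exceptional points are resonant

Let $Z_{k,l,n}\subset\mathcal P$ be the set of resonant points of type $(k,l,n)$. We first describe it geometrically.

The eigenlines of $B\pm\sigma^z$ are the zeros of the quadratic forms
$$F^\pm(x,y)=b_-x^2-2(b_0\pm1)xy-b_+y^2 .$$
Suppose $b_+b_-\ne0$. Write these lines as $L_i=\mathbb C(x_i,1)$, with $i=1,2$ for $B+\sigma^z$ and $i=3,4$ for $B-\sigma^z$. Then $x_1x_2=x_3x_4$, and the frames of $B$ are
$$b_-\,(x_1,\,x_2,\,x_3,\,x_4,\,-x_1x_2,\,-1).$$
Define $y_1,\dots,y_4$ in the same way for $-C$. Then (1) says
$$y_i=q^{m_i}x_i,\qquad (m_1,m_2,m_3,m_4)=(n+k,\ n-k,\ n+l,\ n-l). \tag{8}$$
The types correspond exactly to the quadruples $m\in J^4$ with $m_1+m_2=m_3+m_4$.

**Lemma 6.** *The set $Z_{k,l,n}$ is closed and irreducible of dimension 4. The points given by (8), with $(q,x)$ generic subject to $x_1x_2=x_3x_4$, are dense in it.*

*Proof.* All frames together form the variety
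$$\Phi=\{p:\ p_1p_2=p_3p_4=p_5p_6,\ \ p_1+p_2-p_3-p_4=4\},$$
which is finite over the space of matrices $B$. Every component of $\Phi$ has dimension at least 3. The locus $p_5p_6=0$ has dimension 2, and its complement is an open subset of the irreducible quadric $x_1x_2=x_3x_4$. So $\Phi$ is irreducible of dimension 3.

Frames are nonzero vectors. Hence the triples $(q,p,p')$ with $p,p'\in\Phi$ and $p'$ proportional to the vector in (1) form a closed set. This set projects isomorphically onto a nonempty open set of pairs $(q,p)$. The set $Z_{k,l,n}$ is its image under a finite map. ∎

**Proposition 7.** *Every point of $Z$ is resonant.*

*Proof.* By Proposition 3, (7) and $J=-J$, every point of $Z$ has the following property.

> $(*)$ For each sign and each eigenline $L$ of $B\pm\sigma^z$, some $D^hL$ with $h\in J$ is an eigenline of $C\mp\sigma^z$.

Let $W$ be a component of $Z$. By Proposition 5, $\dim W\ge4$.

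If $B$ is diagonal, $(*)$ forces $C$ to be diagonal. If $C=\pm\sigma^z$, one of the matrices $C+\sigma^z$, $C-\sigma^z$ has only the coordinate axes as eigenlines, so $(*)$ forces $b_+b_-=0$. Both cases describe sets of dimension at most 3. Hence on a dense open subset $W^\circ\subset W$, the matrix $B$ is not diagonal and $C\ne\pm\sigma^z$.

Fix $(q,C)$ and consider the points of $W^\circ$ above it. By $(*)$, there are finitely many possibilities for $F^+$ and $F^-$ up to scalars. These two forms are linearly independent, because $B$ is not diagonal. The identity $F^+-F^-=-4xy$ then fixes both scalars. So the projection of $W^\circ$ to the four-dimensional space of pairs $(q,C)$ has finite fibres, and is therefore dominant.

At a generic point of $W$, the pair $(q,y)$ is thus generic subject to $y_1y_2=y_3y_4$. By $(*)$, we have $b_+b_-\neq0$ and $x_i=q^{-m_i}y_{s(i)}$. Here $m_i\in J$, and the map $s$ sends each of $\{1,2\}$ and $\{3,4\}$ into itself. The relation $x_1x_2=x_3x_4$ becomes
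$$y_{s(1)}y_{s(2)}=q^{m_1+m_2-m_3-m_4}\,y_{s(3)}y_{s(4)}.$$
There are finitely many choices of $(s,m)$. For generic $(q,y)$, this equation forces $s$ to be a permutation and $m_1+m_2=m_3+m_4$. After relabelling the $y_i$, we obtain (8).

So generic points of $W$ are resonant. The resonant set is closed by Lemma 6, so all points of $W$ are resonant. ∎

## 6. Resonant points are exceptional

**Proposition 8.** *We have $Z_{k,l,n}\subset Z$. On $Z_{k,l,n}$, the characteristic polynomial of each $t(\lambda)$ is divisible by the square of a polynomial of degree (2).*

*Proof.* Both conclusions are closed conditions. By Lemma 6, we may work at a generic point of the form (8).

The two swaps in a frame change the signs of $k$ and $l$. The spin flip sends the frame $p$ to $-(p_3,p_4,p_1,p_2,p_6,p_5)$, and so sends type $(k,l,n)$ to $(l,k,-n)$. We may therefore assume $k\ge l\ge0$. Then $m_1\ge m_3\ge m_2$.

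**Step 1: invariant subspaces.** We use the vertex–face path basis, as in [13, 17]. Take lines $L,L'\subset\mathbb C^2$ with $D^hL\ne D^{-h}L'$ for $|h|<N$. Consider paths of $N$ steps $\pm1$ starting at height 0. To each path attach a product line in $V$: an up step from height $h$ contributes the factor $D^hL$, and a down step from height $h$ contributes $D^{-h}L'$.

At each site the two choices are independent, so $V$ is the direct sum of these $2^N$ lines. Let $W_i(L,L')$ be the sum of those with exactly $i$ down steps. Then
$$\dim W_i(L,L')=\binom Ni,\qquad W_i(L',L)=W_{N-i}(L,L').$$

By (4), $U_j$ kills a path whose steps $j$ and $j+1$ are equal. The up–down and down–up segments from height $h$ are spanned by $u\otimes D^{-1}u'$ and $u'\otimes D^{-1}u$, where $u\in D^hL$ and $u'\in D^{-h}L'$. Their difference spans the image of $U$. So each $U_j$ preserves each $W_i$. If $L,L'$ are eigenlines of $A$, then $A_1$ also preserves each $W_i$.

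The operator $\tilde A_N$ preserves $W_{\le a}=\bigoplus_{i\le a}W_i$ provided that $D^{N-1-2a}L$ is an eigenline of $\tilde A$. Indeed, if the first $N-1$ steps contain fewer than $a$ down steps, both last steps are allowed. If they contain exactly $a$, the last factor is this eigenline.

Put
$$M_1=\tfrac12(N-1-m_1),\qquad M_2=\tfrac12(N-1-m_2),\qquad M_3=\tfrac12(N-1+m_3).$$
Let $\widetilde W$ denote the same construction with $D^{-1}$ in place of $D$. By (8), Lemma 1 and (7), the spaces
$$V_1=W_{\le M_1}(L_1,L_2),\qquad V_2=W_{\le M_2}(L_2,L_1),\qquad V_3=\widetilde W_{\le M_3}(L_3,L_4)$$
are $\mathcal B$-invariant. Also $M_1+M_3\le N-1\le M_2+M_3$.

**Step 2: transversality.** We claim that, generically,
$$V_1\cap V_3=0,\qquad V_2+V_3=V. \tag{9}$$
For fixed $q$, each condition is open on the closure of the quadric $x_1x_2=x_3x_4$ in $(\mathbb P^1)^4$, where the path bases are defined. This closure is irreducible, so it suffices to check each condition at one point.

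- At $x=(\infty,0,0,\infty)$, the space $V_1$ is spanned by spin configurations with at most $M_1$ down spins. The space $V_3$ is spanned by those with at least $N-M_3$ down spins. Their intersection is zero.
- At $x=(0,\infty,0,\infty)$, the space $V_2$ is spanned by configurations with at most $M_2$ down spins, and $V_3$ is as before. Their sum is $V$.

**Step 3: conclusion.** By (9), $V_1$ embeds in $V/V_3$, which is a quotient of $V_2$. Hence $\operatorname{Ann}V_2\subset\operatorname{Ann}V_1$ in $\mathcal A_\omega$. If $V\cong\mathcal A_\omega$, taking annihilators again gives $V_1\subset V_2$.

However, $V_2=\bigoplus_{i\ge N-M_2}W_i(L_1,L_2)$. So the module $V_0=V_1/(V_1\cap V_2)$ has dimension $\sum_{i\le M}\binom Ni$, where
$$M=\min(M_1,\,N-1-M_2)=\tfrac12(N-1-|n|-k)\ge0 .$$
Thus $V_1\not\subset V_2$, and the point lies in $Z$.

Finally, $V_0$ is both a subquotient of $V_2$ and a submodule of $V/V_2$. The square of the characteristic polynomial of $t(\lambda)$ on $V_0$ therefore divides its characteristic polynomial on $V$. ∎

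**Proof of the Theorem.** Lemma 4 gives the equivalence of (b)–(e) and the dimension bounds. Propositions 7 and 8 show that these conditions are equivalent to (a), and give (2). The basis statement follows from Lemma 2, (b) and (c). ∎

## 7. Proof of the Corollary

**Parts 1 and 3.** The last two coordinates of (1) give $c_\pm=-\kappa q^{\pm n}b_\pm$, with $\kappa\neq0$ and $|n|\le N-1$. This is impossible under either hypothesis.

**Part 2.** The image $\mathfrak b$ of the blob algebra is generated by the $U_j$ and by the matrix $\begin{pmatrix}-Q&1\\1&-Q^{-1}\end{pmatrix}$ acting at site 1. Take $A$ to be the traceless part of this matrix, and take $C=\sigma^z$, so that $\tilde A=0$. Lemma 1 gives $\mathcal B\subset\mathfrak b$. By Part 1, $\mathfrak b'\subset\mathcal B'=\mathcal B\subset\mathfrak b$.

**Part 4.** After changing the signs of $k$ and $l$ if necessary, the frames in (1) are
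$$(2b_0+2,\,0,\,2b_0-2,\,0,0,0)\quad\text{and}\quad(2-2c_0,\,0,\,-2-2c_0,\,0,0,0).$$
Then (1) reads $(b_0-1)(c_0-1)=q^{k-l}(b_0+1)(c_0+1)$. The exponent $k-l=m_1-m_3$ lies in $J-J=\{2j:|j|\le N-1\}$. Taking $n=0$ realizes every such value.

**Part 5.** The definition of $t$ gives
$$t(\lambda;q,B,C)^\dagger=t(\bar\lambda;\bar q,B^\dagger,C^\dagger),\qquad t(\lambda;q,B,C)=t(-\lambda;q^{-1},-B,-C).$$
Under the hypothesis, either $q$ is real and $B,C$ are Hermitian, or $|q|=1$ and $B,C$ are anti-Hermitian. In both cases the commutative algebra $\mathcal B$ is closed under adjoints, hence diagonalizable. So (d) is equivalent to having $2^N$ distinct eigenvalue functions. The latter condition is Zariski open on $\mathcal P$, and Part 1 supplies Hermitian points where it holds. ∎
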